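\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathbf F}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\Poly}{\mathcal{P}\mathit{oly}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On polynomial models in integral homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This article takes up a question that goes back to A.~Grothendieck \cite{Gr} and was left open by T.~Ekedahl \cite{Ek}: can a homotopy type be written down using nothing but polynomials with integer coefficients?

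The main theorem of \cite{Ek} represents a nilpotent homotopy type with finitely generated homology groups by a simplicial set whose components are lattices and whose structure maps are \emph{numerical}, i.e., integer valued polynomials such as $\binom x2$. I will show that both the denominators and the nilpotence can be removed from this statement. If $K$ is any non-empty simplicial set that is finite in each degree, then $K$ is weakly equivalent to a simplicial set which in degree $n$ is
\[
\Z^{2(n+1)^2|K_n|}
\]
and whose faces and degeneracies are polynomials with \emph{integer} coefficients (Theorem \ref{main}). This applies to every finite complex, whatever its fundamental group, and also to all the homotopy types considered by Ekedahl (Theorem \ref{nilpotent}). The model is functorial in the pointed simplicial set $K$. At any one prime chosen in advance, its cohomology is computed by numerical cochains.

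No Postnikov tower is involved. We label the simplices of a cone on $K$ by elements of two monoids whose underlying scheme is the affine plane, as in the constructions of Dold--Thom and McCord \cite{Mc}. Over a finite prime field, one fibre of the map that multiplies all labels together is equivalent to $K$. The other fibres are then contracted by means of a monoid action that has been switched off at that one fibre.

Ekedahl's models have an additional feature, on which the rest of his theorem rests: they are towers of principal fibrations with linear fibres. The best conceivable result would be that such towers too can be had with integer coefficients. I will show that this is false, even if neither minimality nor any condition on cochains is asked for. There are a nilmanifold of dimension $5$ and a simply connected finite complex of dimension at most $10$ that admit no such polynomial tower (Theorem \ref{no towers}).

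As for earlier work, To\"en \cite{To} solves a version of Grothendieck's problem by means of affine stacks; there the group schemes that occur are not of finite type over $\Z$, and the integral points contain the given space only as a retract. Horel \cite{Ho}, Kubrak--Shuklin--Zakharov \cite{KSZ} and Antieau \cite{An} embed nilpotent spaces of finite type fully faithfully in categories of cosimplicial or derived binomial rings, and so keep the denominators. Stelzer \cite{St} treats homologically local spaces, without finiteness conditions, by means of pointed coalgebras. None of these works gives models by affine spaces of finite dimension over $\Z$. In the other direction, Ekedahl shows that polynomial cochains fail to compute the cohomology of the standard $K(\Z,1)$, which however does not obstruct the existence of models. The use of Frobenius fixed points in the last section is Lang's method, which appears in homotopy theory in \cite{Ma} and \cite{To}.

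Ekedahl reports doubts about Grothendieck's proposal, but knew of no proof that it fails. The outcome is that the proposal as formulated in \cite{Ek}, with no fibrancy condition, is correct, and that it becomes false when the models are required to be towers. I make no claim of fibrancy or uniqueness for the models constructed here, and I prove that numerical cochains compute their \emph{integral} cohomology only when the reduced homology is $p$-primary torsion.

\section{Preliminaries}

Rings are commutative. A simplicial set is \emph{locally finite} if it is finite in each degree. We use without comment that a map of bisimplicial sets which is a weak equivalence for each value of one index induces a weak equivalence of diagonals. We also note that if a monoid contains an element $z$ with $fz=z$ for all $f$, then its nerve is contractible, because $z$ is a natural transformation from the trivial endofunctor to the identity.

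\begin{definition}
The category $\Poly$ has as objects the $\Z^n$, $n\ge0$, and as morphisms the maps given by polynomials with integer coefficients. A \emph{polynomial space} is a simplicial object $Y$ of $\Poly$. Evaluating the polynomials in a ring $R$ gives a simplicial set $Y(R)$, and $Y$ is a \emph{model} of the homotopy type of $Y(\Z)$.
\end{definition}

For a lattice $\Lambda$ let $\Num(\Lambda)$ be the ring of rational polynomials taking integer values on $\Lambda$. The \emph{numerical cochains} of $Y$ with coefficients in a ring $k$ form the cosimplicial group $\Num(Y_\bullet)\otimes k$. It maps to the cochains of $Y(\Z)$, and we say that it \emph{computes the cohomology} if this map is a quasi-isomorphism.

Our first observation allows us to work over a finite field.

\begin{lemma}\label{resolution}
Let $p$ be a prime. To a polynomial space $Y$ one can functorially associate a polynomial space $Y'$ under $Y$, with $\operatorname{rk}Y'_n=(n+1)\operatorname{rk}Y_n$, having the following properties.

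(i) For $R=\Z$, $\Z_{(p)}$ or $\Z_p$, reduction modulo $p$ factors as $Y(R)\to Y'(R)\to Y(\F_p)$, and the second map is a weak equivalence.

(ii) Numerical cochains compute the cohomology of $Y'(\Z)$ with coefficients in $\Z/p^r$ for all $r$.

(iii) The cohomology of $\Num(Y'_\bullet)[1/p]$ is $\Z[1/p]$, concentrated in degree $0$.
\end{lemma}
\begin{proof}
Let $A_q\subset\Z^{q+1}$ be the subring of tuples whose entries are all congruent modulo $p$. These rings form a simplicial ring, the \v Cech nerve of $\Z\to\F_p$, and $A_q$ is free of rank $q+1$ as a group. After a choice of bases, the functors $R\mapsto Y_n(A_q\otimes R)$ form a bisimplicial object of $\Poly$. Let $Y'$ be its diagonal; the map $Y\to Y'$ comes from $\Z\to A_q$. For fixed $n$ and $R$ as in (i), $Y_n(A_\bullet\otimes R)$ is the \v Cech nerve of the surjection $Y_n(R)\to Y_n(\F_p)$. This gives (i).

By Mahler's theorem, $\Num(\Lambda)/p^r$ is the ring of functions $\Lambda\to\Z/p^r$ that factor through some $\Lambda/p^k\Lambda$. Hence the numerical cochains modulo $p^r$ are the union, over $k\ge1$, of all cochains on the diagonals of $(n,q)\mapsto Y_n(A_q/p^k\Z^{q+1})$. The rings occurring here form the \v Cech nerve of $\Z/p^k\to\F_p$. So each of these diagonals is equivalent to $Y(\F_p)$, and (ii) follows.

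Finally, $\Num(\Lambda)[1/p]$ does not change when $\Lambda$ is replaced by a sublattice of $p$-power index. Thus $\Num(Y_n(A_q))[1/p]=\Num(Y_n)[1/p]^{\otimes(q+1)}$. For fixed $n$ this is the Amitsur complex of an augmented $\Z[1/p]$-algebra, whose cohomology is $\Z[1/p]$. This gives (iii).
\end{proof}

\section{Polynomial spaces}

Fix a prime $p$ and put $e=p^2-1$. What we need is that $e\ge2$, that $p-1$ divides $e$, and that $e\equiv-1 \bmod p$. Define two commutative monoids in $\Poly$, both with underlying object $\Z^2$ and identity $1=(1,0)$, by
\[
\begin{aligned}
M&:\quad (x,y)(x',y')=(xx',\,x^ey'+x'^ey),\\
L&:\quad (x,y)(x',y')=(xx',\,xy'+x'y).
\end{aligned}
\]
The map $j(x,y)=(x,x^{e-1}y)$ is a homomorphism $L\to M$. Put $o=(0,0)$ and $\eps=(0,1)\in M$. The element $o$ is a zero of both monoids. On $\F_p$-points the following facts are immediate.
\begin{itemize}
\item In both monoids the units are the pairs with $x\ne0$. The map $j$ identifies the two groups of units, which we denote by $U$, and sends every non-unit to $o$.
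\item In $M$ the product of two non-units is $o$, and $ua=a$ whenever $u$ is a unit and $a$ is not.
\end{itemize}

Let $K$ be a pointed locally finite simplicial set and $C=K\wedge\Delta^1\supset K$ its reduced cone, so that $|C_n|=1+(n+1)(|K_n|-1)$. Put
\[
X_n=M^{K_n}\times L^{C_n\setminus K_n}.
\]
We think of its points as labellings $m=(m_\sigma)$ of the $n$-simplices of $C$. A simplicial operator $\theta$ acts by
\[
(\theta m)_\tau=\prod_{\theta\sigma=\tau}m_\sigma,
\]
where, if $\tau$ lies in $K$, the factors belonging to $L$ are first mapped to $M$ by $j$. Since $K$ is a subcomplex of $C$, this makes $X$ a simplicial commutative monoid in $\Poly$. The same formula makes it functorial in $K$.

The product of all labels, taken in $M$, is a homomorphism $\nu$ from $X$ to the constant object $M$. For $t\in M$ let $t\cdot m$ be the result of multiplying the label of the base point by $t$. This action commutes with the simplicial operators, and $\nu(t\cdot m)=t\,\nu(m)$. Finally, for $\sigma\in K_n$ let $\eps_\sigma$ be the labelling which is $\eps$ at $\sigma$ and $1$ elsewhere. Then $\sigma\mapsto\eps_\sigma$ is an injective simplicial map $K\to X(\Z)$.

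\begin{lemma}\label{fibres}
For $a\in M(\F_p)$ let $X^a$ be the fibre of $\nu\colon X(\F_p)\to M(\F_p)$ over $a$.

(i) If $a$ is a unit, then $X^a$ is contractible.

(ii) The map $K\to X^\eps$, $\sigma\mapsto\eps_\sigma$, is a weak equivalence.

(iii) The simplicial set $o\cdot X(\F_p)$ is contractible.
\end{lemma}
\begin{proof}
If $\nu(m)$ is a unit then so is every label. Hence $X^1$ is the kernel of $U\otimes\Z[C]\to U$, whose homotopy groups are $\tilde H_*(C,U)=0$, and $X^a=a\cdot X^1$. This proves (i).

If $\nu(m)=\eps$, then exactly one label is a non-unit. It cannot belong to $L$, so it sits at some $\sigma\in K_n$, and it equals $\eps$. The other labels are arbitrary units. An element of $X^1$ is also determined by arbitrary unit labels away from $\sigma$. Therefore $(u,\sigma)\mapsto u\,\eps_\sigma$ is an isomorphism $X^1\times K\to X^\eps$, and (ii) follows from (i).

The simplicial set in (iii) consists of the labellings with $o$ at the base point. It is a simplicial commutative monoid with identity $o\cdot1$. In each degree it has a zero, so its classifying space is contractible. A connected simplicial monoid is equivalent to the loop space of its classifying space, so it remains to show connectedness. A vertex $v\neq*$ of $C$ is joined to the base point by an edge. Giving that edge the label $o$, we see that the labelling with $o$ at $v$ and at the base point, and $1$ elsewhere, is connected to the identity. The product of these labellings over all $v$ is the zero. So the zero and the identity agree in the monoid $\pi_0$, which is therefore trivial.
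\end{proof}

We now want to let $M$ act on all fibres except $X^\eps$. Put
\[
g(x,y)=(y-1)+x^{p-1}\bigl(1-(y-1)^{p-1}\bigr).
\]
Its only zero in $\F_p^2$ is $\eps$, and $g(0,y)=y-1$. For $a\in M$ and $s=(s_1,s_2)\in\Z^2$ put
\[
t(a,s)=\bigl(1+g(a)s_1,\ g(a)s_2\bigr)\in M.
\]
This is the familiar dilatation of a group law at the identity, except that the parameter $g(a)$ will itself be moved by the action.

\begin{lemma}\label{category}
Put $a'=t(a,s)a$. There is a unique map $c(a,s,s')$ in $\Poly$ such that
\[
t(a',s')\,t(a,s)=t\bigl(a,c(a,s,s')\bigr).
\]
It is the composition law of a category $\mathcal C$ in $\Poly$ with objects $a\in M$, arrows $(a,s)\colon a\to t(a,s)a$ and identities $(a,0)$. Moreover
\[
c(\eps,s,s')=s+(1+es_1)s'.
\]
\end{lemma}
\begin{proof}
We compute in the integral polynomial ring on the coordinates of $a,s,s'$, and write $\gamma=g(a)$. As $t(a,s)\equiv1 \bmod\gamma$ we have $a'\equiv a\bmod\gamma$, and hence $g(a')=\lambda\gamma$ for a polynomial $\lambda(a,s)$. The formula for the product in $M$ now gives
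\[
t(a',s')\,t(a,s)\equiv(1,0)+\gamma(s+\lambda s')\mod\gamma^2 .
\]
Thus $c$ exists and $c\equiv s+\lambda s'\bmod\gamma$. Since $\gamma$ is not a zero divisor, $c$ is unique, and the associativity and unit laws follow from those of $M$.

To evaluate $\lambda$ at $\eps$, specialise first to $a=(0,y)$. Then $\gamma=y-1$ and
\[
g(a')=(1+\gamma s_1)^ey-1\equiv\gamma(1+es_1y)\mod\gamma^2.
\]
Dividing by $\gamma$ and putting $y=1$ gives $\lambda(\eps,s)=1+es_1$.
\end{proof}

For each $n$ we get a category in $\Poly$ with objects $m\in X_n$ and arrows $(m,s)\colon m\to t(\nu(m),s)\cdot m$, composed as in $\mathcal C$. These categories form a simplicial category. Its nerve is a bisimplicial object of $\Poly$, equal to $X_n\times(\Z^2)^q$ in bidegree $(n,q)$. Let $T(K)$ be the diagonal. It contains $X$, and
\begin{equation}\label{rank}
\operatorname{rk}T(K)_n=2|C_n|+2n=2(n+1)|K_n|.
\end{equation}

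\begin{proposition}\label{mod p}
The map $K\to T(K)(\F_p)$, $\sigma\mapsto\eps_\sigma$, is a weak equivalence.
\end{proposition}
\begin{proof}
Everything in this proof is over $\F_p$. By construction $T(K)(\F_p)$ is the Bousfield--Kan homotopy colimit of the functor $a\mapsto X^a$ on $\mathcal C$. For a set $S$ of objects, let $H(S)$ be the homotopy colimit over the full subcategory on $S$.

If $a\ne\eps$, then $s\mapsto t(a,s)$ is a bijection onto $M$. So the arrows out of $a$ may be identified with the elements $t\in M$, and composition multiplies the values of $t$. The arrows out of $\eps$ all have $t=1$. They form a monoid $E$ of endomorphisms, acting trivially on $X^\eps$. By Lemma \ref{category} and $e\equiv-1$, the arrow $s=(1,0)$ followed by any element of $E$ is again $(1,0)$. Hence the nerve $BE$ is contractible.

Divide the objects into $U$, $\{\eps\}$ and $N=\{(0,y):y\ne1\}$. An arrow out of $(0,y)\in N$ ends at $(0,y)$ or at $o$, and so stays in $N$. Every chain of composable arrows therefore lies in $U\cup\{\eps\}$ or in $U\cup N$, which means that
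\[
T(K)(\F_p)=H(U\cup\{\eps\})\cup_{H(U)}H(U\cup N).
\]
We look at the three terms in turn.

There is exactly one arrow from any object of $U$ to any other. So $H(U)$ is contractible by Lemma \ref{fibres}(i).

The space $H(U\cup N)$ is the diagonal of the nerve of the simplicial category of labellings $m$ with $\nu(m)\ne\eps$. Consider the functor sending $m$ to $o\cdot m$ and every arrow to an identity. It is a retraction onto the discrete subcategory $o\cdot X$. The arrows $m\to o\cdot m$ with $t=o$ form a natural transformation from the identity to this functor, because $ot=o$ for all $t$. Thus $H(U\cup N)\simeq o\cdot X$, which is contractible by Lemma \ref{fibres}(iii).

Lastly, the inclusion of $\{\eps\}$ in $U\cup\{\eps\}$ is homotopy cofinal. Indeed, the comma category under $\eps$ has an initial object. For $a\in U$ there is exactly one arrow $a\to\eps$, so the comma category under $a$ is $E$, and $BE$ is contractible. By the cofinality theorem for homotopy colimits, $H(\{\eps\})=X^\eps\times BE\to H(U\cup\{\eps\})$ is a weak equivalence.

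Together these show that $X^\eps\to T(K)(\F_p)$ is a weak equivalence, and we conclude by Lemma \ref{fibres}(ii).
\end{proof}

The main result is now at hand.

\begin{theorem}\label{main}
For each prime $p$ there is a functor $P$ from pointed locally finite simplicial sets to polynomial spaces with the following properties.

(i) There is a natural injective weak equivalence $K\to P(K)(\Z)$, and
\[
P(K)_n=\Z^{2(n+1)^2|K_n|}.
\]

(ii) Numerical cochains compute the cohomology of $P(K)(\Z)$ with coefficients in $\Z/p^r$ for all $r$.

(iii) If $\tilde H_*(K,\Z[1/p])=0$, then they also compute its integral cohomology.
\end{theorem}
\begin{proof}
Put $P(K)=T(K)'$, in the notation of Lemma \ref{resolution}. The rank is given by \eqref{rank}. In the sequence
\[
K\to T(K)(\Z)\to P(K)(\Z)\to T(K)(\F_p)
\]
the first two maps are injective. The last map is a weak equivalence by Lemma \ref{resolution}(i), and the composite is one by Proposition \ref{mod p}. This proves (i), and (ii) is Lemma \ref{resolution}(ii).

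For (iii), consider the comparison map between the two complexes of integral cochains, both of which are torsion free. It is a quasi-isomorphism modulo $p$ by (ii). It is one after inverting $p$ by Lemma \ref{resolution}(iii) and the hypothesis, the homology groups of $K$ being finitely generated. Hence it is a quasi-isomorphism.
\end{proof}

\begin{remark}
(i) By functoriality and simplicial approximation, every pointed map between finite complexes is represented by a polynomial map between suitable models.

(ii) In case (iii) of the theorem, $P(K)$ is a numerical space in the sense of \cite[\S2]{Ek}, although $K$ need not be nilpotent. Ekedahl asks in \cite[\S3]{Ek} whether the extension of scalars of a numerical space to $R=\Z_{(p)}$ or $\Z_p$ is always local. It is not. By Lemma \ref{resolution}(i) we have $P(K)(R)\simeq K$, and we may take for $K$ a finite acyclic complex that is not contractible.
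\end{remark}

\section{Nilpotent spaces}

To see that Theorem \ref{main} covers the spaces of \cite{Ek}, we need locally finite simplicial models for them. This does not follow at once from the existence of CW-models with finite skeleta, as subdividing infinitely many cells may create infinitely many vertices. In the simply connected case the assertion appears in \cite[V.7.5]{BK}, but the reference given for it there has been questioned \cite{List}. We therefore include a proof. Cochains in this section are normalised, and $|\cdot|$ is the supremum norm, which is not increased by pullback.

\begin{lemma}\label{finite}
Let $B$ be locally finite, and let $E\to B$ be a principal fibration with fibre $K(A,n)$, where $A$ is cyclic and $n\ge1$. Then $E$ is weakly equivalent over $B$ to a locally finite $B'$ such that $B'_m\to B_m$ is bijective for $m<n-1$.
\end{lemma}
\begin{proof}
Represent the $k$-invariant by a cocycle $c\in Z^{n+1}(B,A)$. We may assume that
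\[
E_m=\{(b,a): b\in B_m,\ a\in C^n(\Delta^m,A),\ \delta a=b^*c\}.
\]
If $A$ is finite we take $B'=E$. So let $A=\Z$, and choose $N>|c|$, which is possible as $B_{n+1}$ is finite. For $(b,a)\in E_m$ consider the open convex set
\[
W_{b,a}=\{\beta\in C^{n-1}(\Delta^m,\R):|a-\delta\beta|<N\}.
\]
It is non-empty. Indeed, the cochain $\omega(i_0,\dots,i_n)=(b^*c)(0,i_0,\dots,i_n)$ satisfies $\delta\omega=b^*c$ and $|\omega|<N$, and the cocycle $a-\omega$ is a coboundary since $n\ge1$.

Put $Q_m=C^{n-1}(\Delta^m,\Z)$; this is a contractible simplicial abelian group. The open cubes $O_q=\{\beta:|\beta-q|<1\}$, $q\in Q_m$, cover $C^{n-1}(\Delta^m,\R)$. Let $D_{m,k}$ be the set of $(b,a,q_0,\dots,q_k)\in E_m\times Q_m^{k+1}$ for which
\[
W_{b,a}\cap O_{q_0}\cap\dots\cap O_{q_k}\ne\emptyset .
\]
This is a bisimplicial set. For fixed $m$, the fibre of $D_{m,\bullet}\to E_m$ over $(b,a)$ is the nerve of a cover of $W_{b,a}$ by open convex sets, and so is contractible. Hence the diagonal $D$ is weakly equivalent to $E$.

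The group $Q$ acts freely on $D$, an element $q$ adding $\delta q$ to $a$ and $q$ to each $q_i$. As $Q$ is contractible, $D\to B':=D/Q$ is a weak equivalence. Each orbit has a representative with $q_0=0$, and for this one $|q_i|\le1$ and $|a|<N+n+1$. So $B'$ is locally finite. For $m<n-1$ all the cochains involved vanish, and $B'_m=B_m$.
\end{proof}

\begin{theorem}\label{nilpotent}
Every nilpotent homotopy type with finitely generated homology in each degree is represented by a locally finite simplicial set. It therefore has a polynomial model as in Theorem \ref{main}.
\end{theorem}
\begin{proof}
Such a type is the homotopy limit of a tower of principal fibrations, starting with a point, with fibres $K(A_r,n_r)$, where the $A_r$ are cyclic and $n_r\to\infty$. Lemma \ref{finite} replaces this, one stage at a time, by an equivalent tower of locally finite simplicial sets $B^r$ which is eventually constant in each degree. Its limit $B$ is locally finite. The maps $B\to B^r$ are isomorphisms on larger and larger skeleta, so $B$ is also the homotopy limit.
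\end{proof}

\begin{remark}
I do not know whether every CW-complex with finite skeleta and arbitrary fundamental group has a polynomial model.
\end{remark}

\section{Fibred spaces}

We turn to the question of whether the towers of \cite{Ek} can be made polynomial. The following is Ekedahl's definition of a fibred numerical space with polynomial maps in place of numerical ones. It includes the polynomial analogues of his special and minimal spaces. We write $\Gamma$ for the Dold--Kan functor.

\begin{definition}
A polynomial space $Y$ is \emph{fibred} if it is the limit of a tower $\dots\to Y^1\to Y^0=*$ that is eventually constant in each degree, in which $Y^{r+1}\to Y^r$ is a principal twisted cartesian product in $\Poly$ with group $\Gamma(N^r)$. Here $N^r$ is a complex of finitely generated free abelian groups concentrated in positive degrees.
\end{definition}

For such a $Y$, every $Y(R)$ is a nilpotent Kan complex with a single vertex, and $Y(\Z)$ is of finite type. Fix a finite pointed complex $A$ and consider the sets of pointed homotopy classes
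\[
G(R)=[\Sigma A,Y(R)],\qquad S(R)=[A,Y(R)].
\]
The $G(R)$ are nilpotent groups. The functor $G$ commutes with products and with filtered colimits of rings. Call a commutative square of rings $R\to R_1,R_2\to R_3$ \emph{exact} if the sequence $0\to R\to R_1\oplus R_2\to R_3\to0$ formed from it is exact.

\begin{lemma}\label{formal}
Let $Y$ be fibred.

(i) The maps $Y(R)\to Y(R\otimes\Q)$ and $Y(R)\to Y(R\otimes\Z_{(2)})$ are a rationalisation and a $2$-localisation, and $Y(\Z)\to Y(\Z_2)$ is a $2$-completion. The same holds with $G$ in place of $Y$.

(ii) For an exact square, $G(R)\to G(R_1)\times_{G(R_3)}G(R_2)$ is surjective. If $S(R)$ is a point, then $G(R_3)$ is the product of the images of $G(R_1)$ and $G(R_2)$.

(iii) On $\Q$-algebras, $G$ is represented by a unipotent algebraic group.
\end{lemma}
\begin{proof}
All three statements are proved by induction over the tower. The passage to the limit is harmless, as the tower is eventually constant in each degree.

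The statements of (i) about $Y$ hold for $\Gamma(N^r)$ and pass to total spaces of principal fibrations, just as in \cite[\S3]{Ek}. Those about $G$ follow because localisation and completion of nilpotent spaces commute with taking a component of a space of pointed maps from a finite complex \cite[V.5, VI.7]{BK}.

The space $Y^{r+1}(R)$ is, naturally in $R$, the homotopy fibre of a map $Y^r(R)\to\overline W\Gamma(N^r\otimes R)$. The target takes an exact square to a short exact sequence of simplicial abelian groups, and so to a homotopy cartesian square. By induction $Y$, and with it $\Map_*(A,Y(-))$, takes exact squares to homotopy cartesian ones. Then (ii) is part of the Mayer--Vietoris sequence.

For (iii) let $R$ range over $\Q$-algebras and put $F^r(R)=\Map_*(A,Y^r(R))$. For $i\ge1$ there are natural exact sequences of groups
\[
\pi_{i+1}F^r(R)\to V_{i+1}\otimes R\to\pi_iF^{r+1}(R)\to\pi_iF^r(R)\to V_i\otimes R,
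\]
with the $V_i$ finite-dimensional over $\Q$. Suppose that all the $\pi_iF^r$, $i\geq1$, are unipotent groups. By Yoneda's lemma the two outer maps are algebraic. The first is a homomorphism of vector groups in characteristic zero, hence linear. So $\pi_iF^{r+1}$ is, as a functor, an extension of a unipotent group by a vector group. The quotient is representable, so the extension has a natural set-theoretic section. It is therefore representable, and unipotent.
\end{proof}

Our obstruction lives in the torsion free nilpotent group
\[
\Pi=V\rtimes\Z,\qquad V=\Z[x]/(x^4),
\]
where the generator of $\Z$ acts by multiplication by $1+x$. Its rationalisation is the group of rational points of the unipotent group
\[
\mathcal U(R)=(V\otimes R)\rtimes R,\qquad\text{$\tau\in R$ acting by }(1+x)^\tau=\sum_{i\le3}\binom\tau i x^i .
\]
We refer to the image of an element of $\mathcal U(R)$ in the quotient $R$ as its \emph{exponent}.

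\begin{proposition}\label{obstruction}
If $Y$ is fibred and $S(\Z_2)$ is a point, then $G(\Z)$ is not isomorphic to $\Pi$.
\end{proposition}
\begin{proof}
Suppose that $G(\Z)=\Pi$. A unipotent group over $\Q$ is determined by its group of rational points. So by Lemma \ref{formal}(i) and (iii) we may identify $G$ with $\mathcal U$ on $\Q$-algebras, compatibly with $\Pi\subset\mathcal U(\Q)$. The group $G(\Z_2)$ is the $2$-completion of $\Pi$. It is torsion free and hence injects into $\mathcal U(\Q_2)$.

Let $k$ be the union of the fields $\F_q$ with $q=2^{2^r}$. Let $O=W(k)$ be its ring of Witt vectors, $\phi$ the Frobenius automorphism, and $O'\subset O$ the union of the $W(\F_q)$. On $k$ the operator $\phi-1$ is locally nilpotent, with kernel $\F_2$. As $k$ is infinite, the kernel of $(\phi-1)^i$ has dimension $i$ for every $i$, and these kernels are the only proper $\phi$-stable subgroups. Consequently:
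\begin{equation}\label{divisible}
\text{the $\phi$-stable subgroups of $k$ on which $\phi-1$ is onto are $0$ and $k$.}
\end{equation}
By completeness $\phi-1$ is surjective on $O$, with kernel $\Z_2$. The square with corner $\Z_2$ formed by the maps $(1,1),(1,\phi)\colon O\to O\times O$ is therefore exact, and Lemma \ref{formal}(ii) shows:
\begin{itemize}
\item[(a)] every $\phi$-fixed element of $G(O)$ comes from $G(\Z_2)$;
\item[(b)] every element of $G(O)$ is of the form $h^{-1}\phi(h)$.
\end{itemize}

We first claim that $G(O)\to\mathcal U(O[1/2])$ is injective. By Lemma \ref{formal}(i) its kernel $J$ is a $2$-primary torsion group. The square $O'\to O,\,O'[1/2]\to O[1/2]$ is exact, so each element of $J$ comes from $G(O')$, and hence from some $G(W(\F_q))$. Its $\phi$-orbit thus generates a finite $2$-group on which $\phi$ acts with $2$-power order. If $J\ne1$, it follows that $J$ contains a non-trivial fixed element. This contradicts (a), since $G(\Z_2)$ injects into $\mathcal U(O[1/2])$.

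Next let $\Lambda\subset O[1/2]$ be the group of exponents of elements of $G(O)$. We claim that $\Lambda\supset O$. It contains $1$, it is $\phi$-stable, and $(\phi-1)\Lambda=\Lambda$ by (b). It contains $nO$ for some $n\ge1$: a power of the element $(0,\tau)$ of $\mathcal U(\Q[\tau])$ comes from $G(\Z[\tau])$ by Lemma \ref{formal}(i), and we may specialise $\tau$ to any element of $O$. It is also bounded. For a sequence in $G(O)$ defines an element of $G(O^{\mathbf N})$, whose exponent lies in $O^{\mathbf N}\otimes\Q$ and so has a single denominator.

Now let $d\ge0$ be minimal with $\Lambda\subset2^{-d}O$. By \eqref{divisible}, $\Lambda$ maps onto $2^{-d}O/2^{1-d}O\cong k$. Iterating, we get $2^{-d}O=\Lambda+2^{i-d}O$ for all $i\geq 1$. Taking $i$ large gives $\Lambda=2^{-d}O$, as claimed.

Let $\omega\in O$ be a primitive cube root of unity, so that $\phi(\omega)=\omega^2$, and choose an element of $G(O)$ with exponent $\omega$. Conjugating $1\in V\subset\Pi$ by it, we find that $(1+x)^\omega\in V\otimes O[1/2]$ lies in $G(O)$. So does its image under $\phi$, and hence so does their sum
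\[
w=(1+x)^\omega+(1+x)^{\omega^2}=2-x+\tfrac12x^3 .
\]
This element is fixed by $\phi$, so by (a) it comes from $G(\Z_2)$. It also lies in $\mathcal U(\Q)$. The square $\Z_{(2)}\to\Z_2,\Q\to\Q_2$ is exact, so $w$ comes from $G(\Z_{(2)})$, which is the $2$-localisation of $\Pi$. Some odd multiple of $w$ must then lie in $V$, and this is false.
\end{proof}

\begin{theorem}\label{no towers}
(i) The $5$-dimensional nilmanifold $K(\Pi,1)$ has no fibred polynomial model.

(ii) There is a simply connected finite complex of dimension at most $10$ that has no fibred polynomial model.
\end{theorem}
\begin{proof}
For (i) apply Proposition \ref{obstruction} with $A=S^0$.

For (ii) we take $A=\CP^4$ and use the classifying space of twisted $K$-theory (cf.\ \cite{AS}). Let $\mathcal H$ be a separable Hilbert space of infinite dimension, and $U_c$ the group of unitary operators that differ from the identity by a compact operator. Then $U_c$ is equivalent to the stable unitary group, and $PU=PU(\mathcal H)$ is a $K(\Z,2)$ acting on it by conjugation. The Borel construction $Z=EPU\times_{PU}U_c$ is fibred over $K(\Z,3)$ with fibre $U_c$, and it has a section. By Bott periodicity its homotopy groups are finitely generated and vanish in even degrees, and
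\[
[\Sigma A,Z]=[\Sigma A,U_c]\rtimes[A,PU]=\tilde K^0(A)\rtimes H^2(A,\Z).
\]
Here $[A,PU]$ acts by pointwise conjugation. A map $A\to PU$ is the same as a line bundle $\ell$ together with a unitary trivialisation of $\ell\otimes\mathcal H$, and conjugation by it is multiplication by $\ell$ on $K$-theory. Now $\tilde K^0(\CP^4)=x\Z[x]/(x^5)$, where $1+x$ is the class of a generating line bundle. Hence $[\Sigma A,Z]\cong\Pi$.

The universal cover of $Z$ has a CW-model with finite skeleta; let $K$ be its $10$-skeleton. As $\Sigma A$ is simply connected of dimension $9$, we still have $[\Sigma A,K]\cong\Pi$. The groups $\pi_2,\pi_4,\pi_6,\pi_8$ vanish for $K$, and hence for its $2$-completion. If $Y$ were a fibred model of $K$, then $S(\Z_2)$ would be a point by Lemma \ref{formal}(i), because $A$ has only even cells. This contradicts Proposition \ref{obstruction}.
\end{proof}

\begin{remark}
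Both spaces have numerical towers by \cite{Ek} and polynomial models by Theorem \ref{main}. Thus each of the two conditions can be met, but not both at once. The proof uses the tower in an essential way, and I do not know which homotopy types have a polynomial model that is merely a Kan complex.
\end{remark}

\end{document}
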